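\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\Dc}{\overline{\mathfrak{D}}^{\,c}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\supp}{supp}
\newenvironment{pf}[1][Proof]{\noindent{\bf #1:}}{\hfill$\Box$\vspace{1ex}}

\begin{document}

\title{A short proof of the asymptotic expansion of viscous incompressible flow
past a rotating and translating body.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Deuring, Kra\v cmar and Ne\v casov\'a expanded the velocity of a Leray solution for
steady flow past a rotating and translating body into a multiple of the first column
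of the Oseen tensor, a flux term, and a remainder with faster pointwise decay. We give
a short proof of their theorem, starting from the definition of a Leray solution. It
rests on the fact that the wake weight is comparable to the square of a subadditive
function whose sublevel sets grow like balls in dimension four. We also correct a sign
in the formula for the leading coefficient.
\end{abstract}

\section{Introduction}

Consider a rigid body, represented by a bounded open set $\D\subset\R^3$, which travels
through a viscous incompressible fluid at constant velocity and spins at a constant rate
about an axis parallel to that velocity. Seen from the body, a steady flow with velocity
$u$ and pressure $\Pi$ satisfies
\begin{equation}\label{NS}
Lu+\tau\,(u\cdot\nabla)u+\nabla\Pi=f,\quad \Div u=0\qquad
\text{in }\Dc:=\R^3\setminus\overline{\D},
\end{equation}
where
\[
Lu:=-\Delta u+\tau\,\partial_1u-(\omega\times x)\cdot\nabla u+\omega\times u,
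\qquad \omega:=\varrho\,e_1,\quad e_1:=(1,0,0).
\]
The Reynolds number $\tau>0$ and the Taylor number $\varrho\neq0$ are fixed. A
\emph{Leray solution} is a distributional solution of (\ref{NS}) with
$u\in L^6(\Dc)^3$, $\nabla u\in L^2(\Dc)^9$ and $\Pi\in L^2_{loc}(\Dc)$. No boundary
condition is imposed and nothing is assumed to be small. The force $f$ will have compact
support.

By the work of Galdi, Kyed \cite{GK} and of Deuring, Kra\v cmar, Ne\v casov\'a
\cite{DKN13}, such a solution satisfies
\begin{equation}\label{known}
\partial^\alpha u(x)=O\bigl((|x|\,s(x))^{-1-|\alpha|/2}\bigr)\quad
(|x|\to\infty,\ |\alpha|\le1),\qquad s(x):=1+|x|-x_1 .
\end{equation}
Kyed \cite{K} identified the leading term of $u$ as a multiple of the first column $U$
of the Oseen tensor, measuring the remainder in $L^q$-spaces. The pointwise version of
this result is the main theorem of Deuring, Kra\v cmar, Ne\v casov\'a \cite{DKN}. It
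states that
\begin{equation}\label{exp}
u(x)=\beta_1\,U(x)+m\,\frac{x}{4\pi|x|^3}+\mathfrak G(x),
\end{equation}
where the axial force $\beta_1$, the flux $m$ and the remainder $\mathfrak G$ are given
by explicit integrals, and
\begin{equation}\label{rem}
|\partial^\alpha\mathfrak G(x)|\le C\,\bigl(|x|\,s(x)\bigr)^{-3/2-|\alpha|/2}\,\ln(2+|x|)
\qquad(|\alpha|\le1).
\end{equation}

The proof in \cite{DKN} starts from an expansion, obtained in \cite{DKN17}, in terms of
the fundamental solution $Z$ of Guenther, Thomann \cite{GT}. That expansion depends on
(\ref{known}), on a representation formula and kernel estimates going back to
\cite{DKN11}, and on the convolution estimates of Kra\v cmar, Novotn\'y, Pokorn\'y
\cite{KNP} (see also Farwig \cite{F}), for which $\R^3$ is divided into sixteen regions.
The first column of $Z(\cdot,0)$ is then identified by computing Fourier transforms, and
the other two are estimated as oscillatory integrals. The later expansions for
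time-periodic flow without rotation, due to Eiter \cite{E} and Eiter, Silvestre
\cite{ES}, also rely on \cite{KNP}.

We replace this chain by three observations.
\begin{enumerate}
\item The function $\lambda(x):=1+\min_{t\ge0}(|x-\tau te_1|+\sqrt t\,)$ is subadditive,
its square is comparable to $1+|x|\,s(x)$, and the set $\{\lambda\le R\}$ has volume
$O(R^4)$. The convolution estimates therefore reduce to the usual dyadic argument for
powers of a norm in dimension four.
\item One representation lemma for distributions on $\R^3$ gives both the formula for
$\mathfrak G$ and the identity $Z(\cdot,0)e_1=U$.
\item Up to derivatives of the Dirac measure $\delta$, the field $L(c\,\delta)$ equals
$(\omega\times c)\,\delta$. So a force orthogonal to $\omega$ can be cancelled by changing
the velocity at the origin only, and no oscillatory integral is needed.
\end{enumerate}
Given (\ref{known}), the proof is complete at the end of Section 5. In Section 6 we use
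the same tools to prove the part of (\ref{known}) that we need. Thus the only results
taken over are textbook facts: regularity for the Stokes system, Oseen's fundamental
solution, the $L^q$-boundedness of the Helmholtz projection, and Young's inequality,
including its weak form.

Several ingredients are borrowed. The change of frame that turns $L$ into a heat operator
underlies \cite{GT,GK,K}. Time integrals of powers of $|x-\tau te_1|^2+t$ serve as
majorants in \cite{DKN11}. Extension by zero is a classical way to obtain Green's
formula; compare \cite{ES}. That only the axial force enters the leading term is due to
Kyed \cite{K} and, for $\tau=0$, to Farwig, Hishida \cite{FH}. Section 6 follows Galdi's
idea of treating the convective term as a linear perturbation which is small outside a
large ball (\cite[Chapter X]{G}, \cite{GK}).

\section{Notation. Fundamental solutions. Auxiliary results.}

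We write $B_R:=\{|x|<R\}$, $A^c:=\R^3\setminus A$ and $x':=(x_2,x_3)$. The norm of
$L^q(\R^3)$ is $\|\cdot\|_q$. The matrix $\Omega$ is defined by $\Omega x=\omega\times x$,
so $e^{t\Omega}$ is the rotation about $e_1$ by the angle $\varrho t$. Positive constants
$C$ may depend on the fixed data, but never on the variables $x,y,z,t$. Put
\[
\kappa(x,t):=|x-\tau te_1|+\sqrt t,\qquad \lambda(x):=1+\min_{t\ge0}\kappa(x,t).
\]

\begin{lemma}\label{weight}
Let $x,y\in\R^3$, $t\ge0$, $R\ge1$ and $a>1$. Then
\begin{enumerate}
\item[(a)] $\lambda(x+y)\le\lambda(x)+\lambda(y)$, \ $\lambda(e^{\pm t\Omega}x)=\lambda(x)$, \
$\lambda(x)\le1+|x|$;
\item[(b)] $C^{-1}|x|\,s(x)\le\lambda(x)^2\le C\,(1+|x|\,s(x))$;
\item[(c)] the set $\{\lambda\le R\}$ has volume at most $CR^4$;
\item[(d)] $1+\kappa(x,t)\ge\max\{\lambda(x),|x_1-\tau t|\}$, and hence
\[
\int_0^\infty(1+\kappa(x,t))^{-a}\,dt\le C\,\lambda(x)^{1-a}.
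\]
\end{enumerate}
\end{lemma}
\begin{pf}
For (a), note that $\kappa(x+y,t+r)\le\kappa(x,t)+\kappa(y,r)$, that the rotations fix
$e_1$, and that $\kappa(x,0)=|x|$. Next write $x=\xi+\tau te_1$ with
$|\xi|+\sqrt t\le\lambda(x)$. Then
\[
|x'|\le\lambda(x),\qquad |x|\le C\lambda(x)^2,\qquad |x|-x_1\le2|\xi|\le2\lambda(x).
\]
This gives (c). It also gives the first half of (b), in view of the identity
\[
2\,|x|\,(|x|-x_1)=|x'|^2+(|x|-x_1)^2 .
\]
The choice $t=\max\{x_1,0\}/\tau$ shows that
$\lambda(x)\le1+|x'|+(|x|-x_1)+\sqrt{|x|/\tau}$, and the same identity yields the second
half. The first inequality in (d) holds by definition, and the second follows by
integration.
\end{pf}

\begin{lemma}\label{conv}
For $0<a\le4$ and $x\in\R^3$,
\[
\int_{\R^3}\lambda(x-y)^{-a}\,\lambda(y)^{-4}\,dy\le C\,\lambda(x)^{-a}\,\ln(2\lambda(x)).
\]
\end{lemma}
\begin{pf}
Let $\mu$ be the smaller and $M$ the larger of $\lambda(y)$ and $\lambda(x-y)$. By
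subadditivity, $M\ge R:=\lambda(x)/2$. Since $a\le4$, the integrand is at most
$M^{-a}\mu^{-4}\le\max\{R,\mu\}^{-a}\mu^{-4}$. Using the symmetry $y\mapsto x-y$, and then
Lemma \ref{weight}(c) on the shells $\{2^k\le\lambda<2^{k+1}\}$, we bound the integral by
\[
2\int_{\R^3}\max\{R,\lambda(y)\}^{-a}\lambda(y)^{-4}\,dy
\le C\sum_{k\ge0}\max\{R,2^k\}^{-a}\le CR^{-a}\ln(4R).
\]
\end{pf}

The same shells show that $\lambda^{-a}\in L^q(\R^3)$ if $aq>4$. Moreover $\lambda^{-2}$
belongs to the weak space $L^{2,\infty}(\R^3)$, directly by Lemma \ref{weight}(c).

We turn to the fundamental solutions. The Oseen tensor and its pressure part are
\[
E_{jk}:=(\delta_{jk}\Delta-\partial_j\partial_k)\Phi,\quad
\Phi(x):=\frac1{4\pi\tau}\int_0^{\tau(|x|-x_1)/2}\frac{1-e^{-r}}{r}\,dr,\quad
E_4(x):=\frac{x}{4\pi|x|^3}.
\]
Note that $\Div E_4=\delta$ and $\curl E_4=0$. The first column $U:=(E_{j1})_{1\le j\le3}$
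is smooth for $x\ne0$, is bounded by $C|x|^{-1}$, and satisfies
$-\Delta U+\tau\partial_1U+\nabla E_{41}=e_1\delta$ and $\Div U=0$; see
\cite[Section VII.3]{G}. As $\Phi$ is axisymmetric, we have
$U(e^{t\Omega}x)=e^{t\Omega}U(x)$. Differentiation at $t=0$ shows that the two rotational
terms in $LU$ cancel, so
\begin{equation}\label{LU}
LU+\nabla E_{41}=e_1\delta .
\end{equation}

Let $K(x,t):=(4\pi t)^{-3/2}e^{-|x|^2/(4t)}$ be the heat kernel, and let
$\PP:=I+\nabla(-\Delta)^{-1}\Div$ be the Helmholtz projection. The convolution kernel of
$e^{t\Delta}\PP$ is
\[
T(x,t):=K(x,t)\,I+\int_t^\infty\nabla^2K(x,r)\,dr .
\]
By scaling, $|\partial_x^\alpha K(x,t)|\le C(|x|+\sqrt t\,)^{-3-|\alpha|}$ for all $\alpha$.
Integration in $r$ gives the same bounds for $T$. As in \cite{GT}, put
\[
\Gamma(x,y,t):=T(x-\tau te_1-e^{-t\Omega}y,\,t)\,e^{-t\Omega},\qquad
Z(x,y):=\int_0^\infty\Gamma(x,y,t)\,dt\quad(x\ne y).
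\]
Then, for all multiindices $\alpha$ and $\gamma$,
\begin{equation}\label{Gamma}
|\partial_x^\alpha\partial_y^\gamma\Gamma(x,y,t)|
\le C\,\kappa(x-e^{-t\Omega}y,\,t)^{-3-|\alpha|-|\gamma|}.
\end{equation}

Finally we recall the regularity theory of the Stokes system \cite[Sections IV.4--IV.6]{G}.
Let $G$ be open and bounded, let $1<q,r<\infty$, and let
$(u,\Pi)\in W^{1,q}(G)^3\times L^q(G)$ solve $-\Delta u+\nabla\Pi=\phi$, $\Div u=0$. If
$\phi\in W^{k,r}_{loc}(G)^3$ for some integer $k\ge0$, then $u\in W^{k+2,r}_{loc}(G)^3$ and
$\Pi\in W^{k+1,r}_{loc}(G)$. If $\partial G$ is of class $C^2$, $\phi\in L^q(G)^3$ and
$u|_{\partial G}\in W^{2-1/q,q}(\partial G)^3$, then $u\in W^{2,q}(G)^3$ and
$\Pi\in W^{1,q}(G)$.

\section{Statement of the main result.}

From now on we assume:
\begin{itemize}
\item[(H)] $1<p<\infty$, $f\in L^p(\R^3)^3$, $\overline\D\cup\supp f\subset B_{S_1}$, and
$(u,\Pi)$ is a Leray solution of (\ref{NS}).
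\end{itemize}
Put $\tilde p:=\min\{p,3/2\}$. Since $(u\cdot\nabla)u\in L^{3/2}$, Stokes regularity gives
$u\in W^{2,\tilde p}_{loc}(\Dc)^3$ and $\Pi\in W^{1,\tilde p}_{loc}(\Dc)$. By the usual
bootstrap, $u$ and $\Pi$ are smooth outside $\overline\D\cup\supp f$.

We first record the part of (\ref{known}) that will be used. It is contained in
\cite[Theorem 1.1]{DKN13} and is proved again in Section 6.

\begin{theorem}\label{decay}
Under {\rm(H)}, we have $|u(x)|+|\nabla u(x)|\le C\,(|x|\,s(x))^{-1}$ for all large $|x|$.
\end{theorem}

Suppose now that in addition
\begin{equation}\label{bdry}
\partial\D\text{ is of class }C^2,\qquad u|_{\partial\D}\in W^{2-1/p,\,p}(\partial\D)^3,
\qquad \Pi\in L^p(B_{S_1}\setminus\overline\D).
\end{equation}
Then $u\in W^{2,\tilde p}$ and $\Pi\in W^{1,\tilde p}$ up to $\partial\D$. With $n$ the
outward unit normal to $\D$, we may therefore define
\begin{gather*}
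b:=-\partial_nu+\Pi\,n+\bigl((\tau e_1-\omega\times y)\cdot n\bigr)\,u
\qquad\text{on }\partial\D,\\
m:=\int_{\partial\D}u\cdot n\,do_y,\qquad
\beta:=\int_{\Dc}f\,dy+\int_{\partial\D}\bigl(b+\tau\,(u\cdot n)\,u\bigr)\,do_y .
\end{gather*}
For $|x|>S_1$, put
\begin{align*}
\mathfrak F(x):={}&\int_{\Dc}\Bigl[\bigl(Z(x,y)-Z(x,0)\bigr)f-\tau\,Z(x,y)\,(u\cdot\nabla)u\Bigr]\,dy\\
&+\int_{\partial\D}\Bigl[\bigl(Z(x,y)-Z(x,0)\bigr)\,b+\bigl(E_4(x-y)-E_4(x)\bigr)\,u\cdot n\\
&\hspace{5em}+\partial_{n(y)}Z(x,y)\,u-\tau\,(u\cdot n)\,Z(x,0)\,u\Bigr]\,do_y,\\
\mathfrak G(x):={}&Z(x,0)\,(\beta-\beta_1e_1)+\mathfrak F(x).
\end{align*}

\begin{theorem}[\mbox{\cite[Theorem 3.2]{DKN}}]\label{main}
Assume {\rm(H)} and {\rm(\ref{bdry})}. Then the integrals above converge absolutely,
$\mathfrak G\in C^1(\overline{B_{S_1}}^{\,c})^3$, and {\rm(\ref{exp})} holds for $|x|>S_1$.
For each $S>S_1$ there is a constant $C$, depending on $\tau,\varrho,S_1,S,f,u$ and $\Pi$,
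such that {\rm(\ref{rem})} holds for $|x|\ge S$.
\end{theorem}

\noindent{\bf Remark.}
In the arXiv version of \cite{DKN}, the terms containing $(u\cdot n)\,u$ are printed with
the opposite sign, both in $\beta$ and in $\mathfrak F$. This affects neither $\beta_1$ nor
$\mathfrak G$ when $\int_{\partial\D}u_1\,(u\cdot n)\,do_y=0$, for instance under the no-slip
condition. In general the sign must be the one above. To see this, take $\D=B_1$, $f=0$ and
\[
u=-\nabla\bigl(|x|^{-1}+x_1|x|^{-3}\bigr),\qquad \Pi=-\tau u_1-\tau|u|^2/2 .
\]
Here $u=O(|x|^{-2})$, while $U_1=(4\pi x_1)^{-1}$ on the positive $x_1$-axis. So
(\ref{exp}) and (\ref{rem}) force $\beta_1=0$. Our formula gives
$\beta_1=-8\pi\tau/3+8\pi\tau/3=0$, whereas the other sign gives $-16\pi\tau/3$.
\vspace{1ex}

As in \cite{DKN}, condition (\ref{bdry}) can be dropped by integrating over a sphere.

\begin{corollary}\label{cor}
Assume only {\rm(H)}, and take $S_0\in(0,S_1)$ with $\overline\D\cup\supp f\subset B_{S_0}$.
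Define $m$, $\beta$, $\mathfrak F$ and $\mathfrak G$ with $B_{S_0}$ in place of $\D$. Then the
conclusions of Theorem \ref{main} hold.
\end{corollary}

\section{Some potentials.}

Let $X:=\bigcup_kW^{-k,6}(\R^3)$ be the space of finite sums of derivatives of
$L^6$-functions. It contains all compactly supported distributions and all $L^q(\R^3)$ with
$1\le q\le6$, hence also the components of $U$ and $E_4$. The projection $\PP$ maps $X^3$ into
itself. A harmonic element of $X$ equals its radial mollification, so it lies in $L^6$ and
must vanish.

For a tempered vector field $w$ and $t\ge0$, put
\[
Q_tw:=e^{t\Delta}\bigl[\,e^{-t\Omega}\,w\bigl(e^{t\Omega}(\,\cdot-\tau te_1)\bigr)\bigr].
\]
The bracket is the image of $w$ under a one-parameter group of rigid motions, whose
generator is $-(L+\Delta)$. Rigid motions commute with $\Delta$, $\curl$ and $\PP$. Therefore
$Q_t$ preserves solenoidal fields, both $Q_t$ and $L$ commute with $\curl$, and
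\begin{equation}\label{duh}
w-Q_tw=\int_0^tQ_rLw\,dr .
\end{equation}
For $g\in X^3$, a change of variables gives
$Q_t\PP g(x)=\langle g,\Gamma(x,\cdot,t)\rangle$. Here and below,
$\langle g,A\rangle$ stands for $\int A(y)\,g(y)\,dy$ in the sense of distributions. We define
\[
\Z g:=\lim_{t\to\infty}\int_0^tQ_r\PP g\,dr
\]
whenever the limit exists as a distribution. In that case, any locally integrable majorant of
$\int_0^\infty|\partial^\alpha Q_t\PP g|\,dt$ bounds $\partial^\alpha\Z g$ almost everywhere.

\begin{lemma}\label{repr}
Let $w,g\in X^3$. Suppose that $\curl(Lw-g)=0$ and that $h:=\Div w$ has compact support. Then
$w=E_4*h+\Z g$.
\end{lemma}
\begin{pf}
The field $w_0:=w-E_4*h\in X^3$ is solenoidal and has the same curl as $w$. So
\[
V:=w_0-Q_tw_0-\int_0^tQ_r\PP g\,dr
\]
is a solenoidal element of $X^3$, and by (\ref{duh}),
$\curl V=\int_0^tQ_r\curl(Lw-g)\,dr=0$. Thus $V$ is harmonic, and $V=0$. As $t\to\infty$, we
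have $Q_tw_0\to0$ uniformly, because $K(\cdot,t)\to0$ in every space $W^{k,6/5}(\R^3)$.
\end{pf}

\begin{lemma}\label{compact}
Let $g$ and $h$ be a vector and a scalar distribution with compact support in $B_R$, and let
$S>R$. Then $\Z g(x)=\langle g,Z(x,\cdot)\rangle$ for $|x|>R$, and
\[
|\partial^\alpha\Z g(x)|+|\partial^\alpha(E_4*h)(x)|\le C\,\lambda(x)^{-2-|\alpha|}
\qquad\text{for }|x|\ge S .
\]
If $\langle g,1\rangle=0$ and $\langle h,1\rangle=0$, the exponent improves to $-3-|\alpha|$.
\end{lemma}
\begin{pf}
The limit $\Z g$ exists, since $|Q_t\PP g|\le Ct^{-3/2}$ for $t\ge1$ by (\ref{Gamma}). Let
$|y|\le R$ and $|x|\ge S$. The number $k:=\kappa(x-e^{-t\Omega}y,t)$ satisfies
\[
k+\tau k^2\ge|x-e^{-t\Omega}y|\ge S-R\qquad\text{and}\qquad k\ge\kappa(x,t)-R .
\]
Hence $1+\kappa(x,t)\le Ck$. By (\ref{Gamma}) and Lemma \ref{weight}(d),
\[
\int_0^\infty\sup_{|y|\le R}|\partial_x^\alpha\partial_y^\gamma\Gamma(x,y,t)|\,dt
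\le C\,\lambda(x)^{-2-|\alpha|-|\gamma|}.
\]
The same bound holds for $\partial_x^\alpha\partial_y^\gamma E_4(x-y)$, because
$\lambda(x)\le1+|x|$. The first two claims follow, since $g$ and $h$ are continuous with respect
to some norm $C^N(\overline{B_R})$. If their means vanish, we may subtract from each kernel its
value at $y=0$. Then only derivatives with $|\gamma|\ge1$ enter the estimate.
\end{pf}

\begin{lemma}\label{divform}
Let $F\in C^1(\R^3)^{3\times3}$ and $g:=\Div F$ satisfy $|F|+|g|\le C\lambda^{-4}$. Then $\Z g$ is
the continuous function given by the absolutely convergent integral $\int Z(x,y)\,g(y)\,dy$, and
\[
|\partial^\alpha\Z g|\le C\,\lambda^{-3-|\alpha|}\,\ln(2\lambda)\qquad\text{a.e., for }|\alpha|\le1 .
\]
\end{lemma}
\begin{pf}
As $g\in L^2\cap L^{5/4}$, H\"older's inequality and (\ref{Gamma}) give
\[
\int_{\R^3}|\Gamma(x,y,t)|\,|g(y)|\,dy\le C\min\{t^{-3/4},t^{-6/5}\}.
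\]
This proves the first claim.

Put $a:=3+|\alpha|$. In $\int\partial_x^\alpha\Gamma(x,y,t)\,g(y)\,dy$ we integrate by parts if
$t>1$. We then use (\ref{Gamma}) and substitute $z=e^{-t\Omega}y$, which leaves $\lambda$
unchanged. The result is
\[
|\partial^\alpha\Z g(x)|\le C\int_{\R^3}\Bigl(\int_0^1\kappa(x-z,t)^{-a}\,dt
+\int_1^\infty\kappa(x-z,t)^{-a-1}\,dt\Bigr)\lambda(z)^{-4}\,dz .
\]
On the set where $\kappa(x-z,t)<1$, we have $t<1$ and $\lambda(x)\le\lambda(z)+2\le3\lambda(z)$.
The integral of $\kappa^{-a}\le\kappa^{-4}$ over this set is at most $C\int_0^1t^{-1/2}\,dt$. So
this set contributes at most $C\lambda(x)^{-4}$. Elsewhere $2\kappa\ge1+\kappa$, and Lemma
\ref{weight}(d) bounds what remains of both time integrals by $C\lambda(x-z)^{-a}$. Lemma
\ref{conv} completes the proof.
\end{pf}

\section{Proof of Theorem \ref{main} and Corollary \ref{cor}.}

Fix a function $\chi$ which vanishes near $\overline\D\cup\supp f$ and satisfies
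$1-\chi\in C_0^\infty(B_{S_1})$.
\vspace{1ex}

\begin{pf}[Proof of Theorem \ref{main}]
Let $v$ and $\widetilde\Pi$ be the extensions of $u$ and $\Pi$ by zero, and let $\sigma$ be the
surface measure on $\partial\D$. The gradient of the indicator function $1_{\Dc}$ is $n\sigma$.
So the product rule gives $Lv+\nabla\widetilde\Pi=g$ and $\Div v=h$ in $\R^3$, with
\[
g:=1_{\Dc}\bigl(f-\tau(u\cdot\nabla)u\bigr)+b\,\sigma-\sum_{l=1}^3\partial_l(n_l\,u\,\sigma),
\qquad h:=(u\cdot n)\,\sigma .
\]
We split $g=g_0+\Div F$, where $F:=-\tau\chi\,u\otimes u$. By Theorem \ref{decay} and Lemma
\ref{weight}(b), the smooth tensor $F$ satisfies the assumptions of Lemma \ref{divform}. The
volume part of $g_0$ is $1_{\Dc}\bigl(f-\tau\Div((1-\chi)\,u\otimes u)\bigr)$. Thus $g_0$ and $h$
have compact support in $B_{S_1}$, and by the divergence theorem,
\begin{equation}\label{means}
\langle g_0,1\rangle=\beta,\qquad\langle h,1\rangle=m .
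\end{equation}

\emph{The expansion.} Apply Lemma \ref{repr} to $v$ and, using (\ref{LU}), to $U$. This gives
\[
v=E_4*h+\Z g,\qquad U=\Z(e_1\delta).
\]
By Lemmas \ref{compact} and \ref{divform}, for $|x|>S_1$ these potentials are the absolutely
convergent integrals of $E_4(x-y)$ and $Z(x,y)$ against their densities. In particular
$U(x)=Z(x,0)e_1$, and the definition of $\mathfrak F$ reads
\[
\mathfrak F=E_4*h+\Z g-mE_4-Z(\cdot,0)\beta=u-mE_4-Z(\cdot,0)\beta .
\]
Hence $\mathfrak G=u-\beta_1U-mE_4$ for $|x|>S_1$. This is (\ref{exp}), and it shows that
$\mathfrak G$ is smooth.

\emph{The estimate.} Since $\varrho\ne0$, there is $c\in\R^3$ with
$\omega\times c=\beta-\beta_1e_1$. The distribution
\[
w:=v-\beta_1U-mE_4-c\,\delta\ \in X^3
\]
equals $\mathfrak G$ for $|x|>S_1$. We have $\curl LE_4=L\curl E_4=0$ and
$(\omega\times x)\cdot\nabla\delta=\Div((\omega\times x)\,\delta)=0$. Together with (\ref{LU}), this
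gives $\curl(Lw-g_1-\Div F)=0$ and $\Div w=h_1$, where
\[
g_1:=g_0-\beta\,\delta-c\,(\tau\partial_1\delta-\Delta\delta),\qquad
h_1:=h-m\,\delta-c\cdot\nabla\delta .
\]
Both $g_1$ and $h_1$ have compact support in $B_{S_1}$, and both have mean zero by (\ref{means}).
Lemma \ref{repr} yields
\[
w=E_4*h_1+\Z g_1+\Z\Div F .
\]
Lemmas \ref{compact} and \ref{divform} now show that
$|\partial^\alpha\mathfrak G|\le C\lambda^{-3-|\alpha|}\ln(2\lambda)$ for $|x|\ge S$ and
$|\alpha|\le1$. By Lemma \ref{weight}(a) and (b), this implies (\ref{rem}).
\end{pf}

\begin{pf}[Proof of Corollary \ref{cor}]
The pair $(u,\Pi)$ is smooth on and outside $\partial B_{S_0}$. So its restriction to
$\overline{B_{S_0}}^{\,c}$ satisfies (H) and (\ref{bdry}) with $B_{S_0}$ in place of $\D$, and
Theorem \ref{main} applies.
\end{pf}

\section{Proof of Theorem \ref{decay}.}

This section does not use Section 5, apart from the choice of $\chi$. Constants $C$ now depend
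only on $\tau$ and $\varrho$. For measurable $\varphi\ge0$, put
\[
I_a\varphi(x):=\int_0^\infty\!\!\int_{\R^3}\kappa(x-z,t)^{-a}\,\varphi(e^{t\Omega}z)\,dz\,dt
\qquad(a=3,4).
\]

\begin{lemma}\label{small}
For measurable $\eta,\varphi\ge0$,
\begin{enumerate}
\item[(i)] $\|I_3(\eta\varphi)\|_r\le C\,\|\eta\|_2\,\|\varphi\|_r$ \ for $r\in\{7/2,\,6\}$;
\item[(ii)] $\|I_4(\eta\varphi)\|_r\le C\,\|\eta\|_{7/2}\,\|\varphi\|_r$ \ for $r\in\{2,\,6\}$;
\item[(iii)] $I_4(\eta\lambda^{-2})\le C\,\|\eta\|_{7/2}\,\lambda^{-2}$.
\end{enumerate}
\end{lemma}
\begin{pf}
The rotation has period $P:=2\pi/|\varrho|$. Therefore
\[
I_a\varphi=\int_0^Pk_a(\cdot,t)*(\varphi\circ e^{t\Omega})\,dt,\qquad
k_a(x,t):=\sum_{j\ge0}\kappa(x,t+jP)^{-a}.
\]
In the terms with $j\ge1$ we have $\kappa\ge\sqrt P$. By Lemma \ref{weight}(d), each of these terms
is at most $C\max\{\lambda(x),|x_1-\tau t-\tau jP|\}^{-a}$. So is the term $j=0$ if
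$\kappa(x,t)\ge1$. Summing over $j$, we get
\begin{equation}\label{ka}
k_a(x,t)\le\kappa(x,t)^{-a}\,1_{\{\kappa(x,t)<1\}}+C\,\lambda(x)^{1-a}.
\end{equation}
By scaling, $\|\kappa(\cdot,t)^{-3}\|_2=Ct^{-3/4}$ and $\|\kappa(\cdot,t)^{-4}\|_{7/5}=Ct^{-13/14}$.
Both are integrable on $(0,P)$. Moreover $\lambda^{-2}\in L^{2,\infty}$ and
$\lambda^{-3}\in L^{7/5}$. Now (i) follows from the weak Young inequality
$\|k*\psi\|_r\le C\|k\|_{2,\infty}\|\psi\|_q$ with $1/q=1/r+1/2$, and (ii) follows from Young's
inequality. Finally, (\ref{ka}) and $\lambda(x)\le2\max\{\lambda(z),\lambda(x-z)\}$ give
\[
\lambda(x)^2\,k_4(x-z,t)\,\lambda(z)^{-2}
\le C\bigl(\kappa(x-z,t)^{-4}+\lambda(x-z)^{-3}+\lambda(z)^{-3}\bigr),
\]
and H\"older's inequality yields (iii).
\end{pf}

\begin{pf}[Proof of Theorem \ref{decay}]
The field $w:=\chi u$ is smooth on $\R^3$, with $w\in L^6$ and $\nabla w\in L^2$. Both $\Div w$ and
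$Lw+\nabla(\chi\Pi)+\tau(w\cdot\nabla)w$ have compact support. Let $\theta$ be the indicator
function of $B_R^c$, with $R>S_1$. Up to compactly supported distributions, $(w\cdot\nabla)w$
equals $\theta\,(w\cdot\nabla)w$, and it also equals $\Div(\theta\,w\otimes w)$. Both fields lie in
$X^3$.

Using the first of them in Lemma \ref{repr}, we obtain from Lemma \ref{compact} and (\ref{Gamma})
that almost everywhere
\[
|w|\le C_R\,\lambda^{-2}+A|w|,\qquad\text{where }A\varphi:=C\,I_3(\theta\,|\nabla w|\,\varphi).
\]
Here $C_R$ may depend on $R$ and on the solution. (On $B_{R+2}$ the inequality holds simply because
$w$ is bounded there.) For large $R$, the positive linear operator $A$ has norm at most $1/2$ on
$L^6$ and on $L^{7/2}$, by Lemma \ref{small}(i). Iteration gives
\begin{equation}\label{iter}
|w|\le C_R\sum_{j<N}A^j\lambda^{-2}+A^N|w| .
\end{equation}
The last term tends to zero in $L^6$, and the series converges in $L^{7/2}$. Hence $w\in L^{7/2}$.

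Now redefine $A\varphi:=C\,I_4(\theta\,|w|\,\varphi)$. In the same way as before, using the
divergence form of the convective term for $w$ and the other form for $\nabla w$, we get
\[
|w|\le C_R\,\lambda^{-2}+A|w|,\qquad|\nabla w|\le C_R\,\lambda^{-2}+A|\nabla w| .
\]
For large $R$, Lemma \ref{small}(ii) and (iii) show that $A$ has norm at most $1/2$ on $L^6$ and on
$L^2$, and that $A\lambda^{-2}\le\lambda^{-2}/2$. Iterating as in (\ref{iter}), we conclude that
$|w|$ and $|\nabla w|$ are at most $2C_R\lambda^{-2}$. The theorem follows from Lemma
\ref{weight}(b).
\end{pf}

\begin{thebibliography}{99}

\bibitem{DKN11} P. Deuring, S. Kra\v cmar, \v S. Ne\v casov\'a, On pointwise decay of linearized
stationary incompressible viscous flow around rotating and translating bodies,
SIAM J. Math. Anal. 43 (2011), 705--738.

\bibitem{DKN13} P. Deuring, S. Kra\v cmar, \v S. Ne\v casov\'a, Pointwise decay of stationary
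rotational viscous incompressible flows with nonzero velocity at infinity,
J. Differential Equations 255 (2013), 1576--1606.

\bibitem{DKN17} P. Deuring, S. Kra\v cmar, \v S. Ne\v casov\'a, Leading terms of velocity and its
gradient of the stationary rotational viscous incompressible flows with nonzero velocity at
infinity, arXiv:1511.03916.

\bibitem{DKN} P. Deuring, S. Kra\v cmar, \v S. Ne\v casov\'a, Asymptotic structure of viscous
incompressible flow around a rotating body, with nonvanishing flow field at infinity,
Z. Angew. Math. Phys. 68 (2017), Article 16; arXiv:1511.04378 (whose numbering we use).

\bibitem{E} T. Eiter, On the spatially asymptotic structure of time-periodic solutions to the
Navier--Stokes equations, arXiv:2005.13268.

\bibitem{ES} T. Eiter, A. L. Silvestre, Representation formulas and far-field behavior of
time-periodic incompressible viscous flow around a translating rigid body, arXiv:2402.12213.

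\bibitem{F} R. Farwig, The stationary exterior 3D-problem of Oseen and Navier--Stokes equations in
anisotropically weighted Sobolev spaces, Math. Z. 211 (1992), 409--447.

\bibitem{FH} R. Farwig, T. Hishida, Asymptotic profile of steady Stokes flow around a rotating
obstacle, Manuscripta Math. 136 (2011), 315--338.

\bibitem{G} G. P. Galdi, An Introduction to the Mathematical Theory of the Navier--Stokes
Equations. Steady-State Problems, 2nd ed., Springer, New York, 2011.

\bibitem{GK} G. P. Galdi, M. Kyed, Steady-state Navier--Stokes flows past a rotating body: Leray
solutions are physically reasonable, Arch. Ration. Mech. Anal. 200 (2011), 21--58.

\bibitem{GT} R. B. Guenther, E. A. Thomann, The fundamental solution of the linearized
Navier--Stokes equations for spinning bodies in three spatial dimensions -- time dependent case,
J. Math. Fluid Mech. 8 (2006), 77--98.

\bibitem{KNP} S. Kra\v cmar, A. Novotn\'y, M. Pokorn\'y, Estimates of Oseen kernels in weighted
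$L^p$ spaces, J. Math. Soc. Japan 53 (2001), 59--111.

\bibitem{K} M. Kyed, On the asymptotic structure of a Navier--Stokes flow past a rotating body,
J. Math. Soc. Japan 66 (2014), 1--16.

\end{thebibliography}

\end{document}
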